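\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Similar triangles in four and five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem of counting mutually similar triangles among $n$ points in $\R^d$ goes back to Erd\H{o}s and Purdy. Using incidences with nondegenerate spheres, Do obtained the bound $O(n^{26/11+\eps})$ in $\R^4$, and Agarwal, Apfelbaum, Purdy and Sharir obtained $O(n^{8/3})$ in $\R^5$.

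In this paper we prove the bounds $O(n^{9/4+\eps})$ in $\R^4$ and $O(n^{59/25+\eps})$ in $\R^5$, for arbitrary point sets. The second exponent is within $0.027$ of the lower bound $7/3$. For subsets of a four-dimensional integer grid of polynomial size we prove the bound $O(n^{2+\eps})$. Here the exponent is sharp, and the full grid spans $\Omega(n^2\log n)$ similar triangles.

The general bounds come from the observation that many similar triangles force many rich bisector hyperplanes. We count these with an incidence bound for flats that are nondegenerate from both sides.
\end{abstract}

\section{Introduction}
\subsection{Similar triangles and nondegenerate spheres}
Let $f_{2,d}(n)$ be the largest number of mutually similar triangles spanned by $n$ points in $\R^d$. Estimating this function is a problem of Erd\H{o}s and Purdy (see Section 6.1 of \cite{BMP}). Its order is $n^2$ for $d=2$ and $n^3$ for $d\geq6$. In the remaining dimensions, Agarwal, Apfelbaum, Purdy and Sharir \cite{AAPS} proved upper bounds with exponents $13/6$, $12/5$ and $8/3$ for $d=3,4,5$ respectively. From below, planar sets give $\Omega(n^2)$ triangles, and a Lenz-type construction in $\R^5$ gives $\Omega(n^{7/3})$ triangles that are even congruent \cite{AS}.

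Once two vertices $a,b$ are fixed, the third lies on a $(d-2)$-sphere $S_{ab}$. Progress has therefore come from incidence bounds for spheres, and especially for \emph{nondegenerate} spheres, those whose points are not concentrated on a subsphere. In $\R^3$, Apfelbaum and Sharir \cite{ApS2} reached the exponent $58/27+\eps$ in this way, and Sharir and Solomon \cite{SS} later proved $f_{2,3}(n)=O(n^{15/7})$ using circles. Do \cite{Do} bounded incidences with nondegenerate spheres in $\R^4$ and deduced $f_{2,4}(n)=O(n^{26/11+\eps})$.

\subsection{From spheres to bisectors}\label{sec:idea}
We count hyperplanes instead. Here is the idea in a model case; nothing in this subsection is used as a proof. Suppose that every sphere $S_{ab}$ contains $D^{d-2}$ well distributed points. Partition space into about $D^d$ cells. A typical triangle $abc$ then has a twin $abc'$ with $c'$ in the cell of $c$. There are only $n^2/D^d$ such pairs $cc'$, so each has about $D^{2d-2}$ bases $ab$, and all of these lie in the bisector of $c$ and $c'$. A given $a$ occurs in at most $D^{d-3}$ of the bases, so the bisector contains $K\geq D^{d+1}$ points.

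Each pair $ab$ lies on at least $D$ of these bisectors, so there are at least $Dn^2/K^2$ of them. Elekes and T\'oth \cite{ET} showed that the number of nondegenerate hyperplanes with $K$ points is
\begin{equation}\label{eq:ET}
O\left(\frac{n^d}{K^{d+1}}+\frac{n^{d-1}}{K^{d-1}}\right).
\end{equation}
The first term alone would give $D^{d^2}=O(n^{d-2})$, that is, $O(n^{2+(1-2/d)^2})$ triangles.

There are two difficulties. The second term of \eqref{eq:ET} dominates in our range, so we need a bound without it. Also, the spheres and the bisectors may be degenerate, as they are in the lower bound construction in $\R^5$.

Bisectors of consecutive points on a circle were used by Sz\'ekely \cite{Sz} and by Solymosi and T\'oth \cite{ST} for distinct distances in the plane. Pairs of points in a common cell were used by Zahl \cite{Za} for unit distances in $\R^3$. Our argument draws on both ideas.

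\subsection{Our results}
\subsubsection{Arbitrary sets in $\R^4$ and $\R^5$}
Our main result makes no assumption on the points or on the shape of the triangle.

\begin{thm}\label{thm:main}
For every $\eps>0$,
$$f_{2,4}(n)=O_\eps\left(n^{9/4+\eps}\right)\qquad\text{and}\qquad f_{2,5}(n)=O_\eps\left(n^{59/25+\eps}\right).$$
\end{thm}

\begin{remark}
\begin{enumerate}[(i)]
\item Both exponents equal $2+(1-2/d)^2$, so the degenerate cases cost nothing.
\item In $\R^5$, the gap between the upper and lower exponents drops from $1/3$ to $2/75$.
\end{enumerate}
\end{remark}

\subsubsection{Subsets of the grid}
For integer points of polynomial size in four dimensions we determine the exponent.

\begin{thm}\label{thm:grid}
Any $n$ points of $\{1,\dots,N\}^4$ span $O_\eps(N^\eps n^2)$ mutually similar triangles. The whole grid, with $n=N^4$, spans $\Omega(n^2\log n)$ isosceles right triangles. In particular, $f_{2,4}(n)=\Omega(n^2\log n)$.
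\end{thm}

For arbitrary sets we do not determine the exponent in either dimension. We expect the following.

\begin{conjecture}
$f_{2,4}(n)=n^{2+o(1)}$ and $f_{2,5}(n)=n^{7/3+o(1)}$.
\end{conjecture}

\subsection{Organization}
Sections \ref{sec:H} and \ref{sec:tree} set up the tools. Section \ref{sec:flats} proves the replacement for \eqref{eq:ET}, and Section \ref{sec:bis} constructs the bisectors. Theorems \ref{thm:main} and \ref{thm:grid} are proved in Sections \ref{sec:main} and \ref{sec:grid} respectively.

\section{Counting with exponents}\label{sec:H}
Fix $d\in\{4,5\}$, and assume until the end of Section \ref{sec:main} that Theorem \ref{thm:main} fails in dimension $d$. To avoid repeated pigeonholing, we use Hrushovski's coarse dimension \cite{Hr}, as presented by Bays and Breuillard \cite[Section 2]{BB}.

Take a sequence of counterexamples $(P_i,\Delta_i)$ with $|P_i|\to\infty$, and let $(P,\Delta)$ be their ultraproduct along a nonprincipal ultrafilter. Put $n=|P|$. The ambient structure consists of $\R$ and its iterated power sets. Its countable language contains the field operations, membership, a choice function, the trees of Section \ref{sec:tree}, and names for $P$ and $\Delta$. Words such as point, flat, finite and connected are understood in the ultraproduct, where the usual first-order facts hold by \L o\'s's theorem.

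For tuples $x,z$, define
$$H(x|z)=\inf\{\operatorname{st}(\log_n|X|):\ x\in X,\ X\text{ definable with parameter }z\},$$
where $\operatorname{st}$ is the standard part. We only consider objects with $H(x)<\infty$. The function $H$ behaves like entropy:
$$H(xy|z)=H(x|z)+H(y|xz),\qquad H(x|yz)\leq H(x|z).$$
Write $I(x;y|z)=H(x|z)-H(x|yz)$. We call $x$ and $y$ \emph{independent over $z$} if this is zero. We say that $z$ \emph{determines} $x$ if $H(x|z)=0$. This holds in particular when $z$ leaves only $n^{o(1)}$ choices for $x$.

Given $x,y,z$, there is a \emph{copy} $x'$ of $x$ over $z$, meaning an element that satisfies the same formulas with parameter $z$, which is independent of $y$ over $z$. By countable saturation, statements about $(x,z)$ expressed through $H$ also hold for $(x',z)$, including those that assert the existence of further objects. Finally, every nonempty finite definable set $X$ contains an $x$ with $H(x)=\operatorname{st}(\log_n|X|)$.

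Our assumption thus gives $a,b,c\in P$ forming a triangle similar to $\Delta$, with
$$H(abc)=2+\tau_0,\qquad \tau_0>(1-2/d)^2.$$
Since a point of $P$ has $H\leq1$,
\begin{equation}\label{eq:rich}
H(a|bc),\ H(b|ac),\ H(c|ab)\ \geq\ \tau_0 .
\end{equation}
Let $t$ be the scale of the triangle. Any two vertices determine $t$.

A line meets a sphere in at most two points, and a plane that contains three points of $S_{bc}$ is perpendicular to $b-c$. Hence, for any flat $E\ni a$,
\begin{equation}\label{eq:perp}
H(a|bcE)>0\quad\Longrightarrow\quad \dim E\geq3,\ \text{ or }\ \dim E=2\text{ and }E\perp b-c .
\end{equation}
The same holds with the vertices permuted.

We also need the following theorem of Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ}. A $K_{3,3}$-free semi-algebraic graph of bounded complexity between $m_1$ and $m_2$ points of $\R^e$ has $O((m_1m_2)^{e/(e+1)+\eps}+m_1+m_2)$ edges.

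\begin{lem}\label{lem:sphere}
Let $\{x,y,z\}=\{a,b,c\}$, and let $A$ be a flat of dimension $e+1$ containing $x$ and $y$, where $e\in\{2,3\}$. If $e=3$, assume that $\langle x-z,y-z\rangle\neq\operatorname{dist}(z,A)^2$. Let $q$ be a tuple that includes $z$, $A$ and $t$. If $u=H(x|yq)$ and $v=H(y|xq)$ are positive, then
$$H(x|q)\geq u+\frac{u+v}{e-1}.$$
\end{lem}

\begin{proof}
Place the origin at the foot of $z$ on $A$. Given $q$, the points $x$ and $y$ lie on two fixed $e$-spheres in $A$ centered at the origin. Their inner product has the fixed value $\langle x-z,y-z\rangle-\operatorname{dist}(z,A)^2$.

Suppose that this relation between the two spheres contains a $K_{3,3}$. The differences within its two sides span two orthogonal planes, which is impossible if $e=2$. If $e=3$, each side is orthogonal to the plane of the other side, and so lies in its own plane. The inner product is then zero, which we excluded.

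Apply the theorem above after stereographic projection. The linear terms cannot dominate, because $u,v>0$. So $H(xy|q)\leq\frac e{e+1}(H(x|q)+H(y|q))$, which rearranges to $u+v\leq(e-1)I(x;y|q)$. Finally, $H(x|q)=u+I(x;y|q)$.
\end{proof}

The next corollary excludes the Lenz-type constructions.

\begin{cor}\label{cor:lenz}
Let $d=5$ and $\{x,y,z\}=\{a,b,c\}$. No $3$-flat containing $x$ and $y$ is determined both by $(x,z)$ and by $(y,z)$.
\end{cor}

\begin{proof}
For such a flat $A$ and $q=(z,A,t)$, we have $u,v\geq\tau_0$ by \eqref{eq:rich}. Lemma \ref{lem:sphere} gives $3\tau_0\leq1$, whereas $\tau_0>9/25$.
\end{proof}

\section{A partition tree}\label{sec:tree}
In this section we record a form of multilevel polynomial partitioning, in the spirit of Matou\v{s}ek and Pat\'akov\'a \cite{MP}.

A \emph{partition tree} for a finite set $X\subset\R^d$ is a rooted tree whose edges have nonnegative lengths. Each node $\nu$ carries an irreducible complex variety $V_\nu$ and a semi-algebraic \emph{cell} $\Omega_\nu\subset V_\nu\cap\R^d$. The root cell is $\R^d$, the cells of the children partition the cell of the parent, the varieties decrease along each path, and each leaf contains at most one point of $X$.

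For a descendant $\mu$ of $\nu$, and a real flat or sphere $W$ that meets $\Omega_\mu$, put
$$w(\nu,\mu)=\sum \text{length}\cdot\dim V,\qquad w_W(\nu,\mu)=\sum\text{length}\cdot\dim(W\cap V).$$
The sums are over the edges from $\nu$ to $\mu$, and $V$ is the variety at the upper end of the edge. Here $\dim V$ is a complex dimension and $\dim(W\cap V)$ is a real one. We omit $\nu$ when it is the root.

\begin{lem}\label{lem:tree}
For each $0<\eps<1$ there is a constant $C$ such that every set $X\subset\R^d$ of $N\geq2$ points has a partition tree with the following properties.
\begin{enumerate}[(i)]
\item The depth is at most $C\log N$. Edge lengths and degrees of varieties are at most $C$. Each cell is described by at most $C\log N$ polynomials of degree at most $C$.
\item $|X\cap\Omega_\mu|\leq CN^{1+\eps}\exp(-w(\mu))$.
\item For any $\nu$, $W$ and $R$, at most $CN^\eps R$ descendants $\mu$ of $\nu$ have $W\cap\Omega_\mu\neq\emptyset$ and $w_W(\nu,\mu)\leq\log R$.
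\end{enumerate}
\end{lem}

\begin{proof}
Consider a node with $m\geq2$ points and a variety $V$ of dimension $k$. Choose a real linear map $\psi$ to $k$-space that is injective on $X$ and dominant on $V$. By the theorem of Guth and Katz \cite{GK}, there is a nonzero polynomial $g$ of degree at most $D$ such that each component of $\R^k\setminus Z(g)$ contains the images of at most $C_0m/D^k$ of the points. The preimages of these components define the children of the first kind. They keep the variety $V$, and their edges have length $\log D$. The rest of the cell is divided among the irreducible components of $V\cap Z(g\circ\psi)$. These are the children of the second kind, and their edges have length $0$.

By Barone and Basu \cite{BaB}, a real algebraic set of bounded complexity and dimension $j$ meets $O(D^j)$ components of the complement of a degree $D$ hypersurface. So $W$ meets at most $C_1D^{\dim(W\cap V)}$ children of the first kind, where $C_1$ depends only on $\deg V$. Choose $D$ in terms of $\deg V$ and $\eps$ so that $C_0$ and $2C_1$ are at most $D^{\eps/4}$.

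The dimension drops at most $d$ times along a path, so all degrees stay bounded. Each step of the first kind divides the number of points by at least $D^{1/2}$, so a path has length at most $2\log N+O(1)$. This gives (i). It also shows that the product of the constants $C_0$, or of the constants $2C_1$, along a path is $O(N^{\eps/2})$, which gives (ii).

For (iii), walk down from $\nu$ at random, choosing first a kind and then a child of that kind that meets $W$. The walk visits $\mu$ with probability $\Omega(N^{-\eps/2}\exp(-w_W(\nu,\mu)))$, and these probabilities sum to $O(\log N)$.
\end{proof}

Fix such a tree for every $X$, letting $\eps\to0$ as $N\to\infty$. We do this so slowly that the quantities below that are bounded in terms of $C$ are $N^{o(1)}$. In the ultraproduct, divide all lengths by $\log n$ and take standard parts of the sums $w$ and $w_W$. Let $X$ be definable with $|X|\leq n^{O(1)}$, and let $x\in X$. Then $x$ determines each node on its path, and for a node $\mu$ below $\nu$ on that path,
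\begin{align}
H(x|\mu)&\leq\operatorname{st}(\log_n|X|)-w(\mu),\label{eq:T1}\\
H(\mu|\nu W)&\leq w_W(\nu,\mu)\quad\text{whenever $W$ meets $\Omega_\mu$}.\label{eq:T2}
\end{align}
A path now has bounded length and infinitesimal edges. For a standard $\eps>0$, it can therefore be cut into a standard number of pieces of length at most $\eps$. Consequently, if some property holds at $\nu$ and fails at the leaf, there are nodes $\mu$ and $\mu^+$ below $\nu$, in this order and at distance at most $\eps$, such that the property holds at $\mu$ and fails at $\mu^+$. We call $(\mu,\mu^+)$ an \emph{$\eps$-threshold} for the property.

\section{Nondegenerate pairs of flats}\label{sec:flats}
In this section we remove the second term of \eqref{eq:ET} by assuming nondegeneracy from both sides. The resulting bound is a relative of the point-hyperplane bounds of Brass and Knauer \cite{BK} and of Apfelbaum and Sharir \cite{ApS1}.

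\begin{definition}
Let $F\subset G$ be flats. We say that $F$ \emph{spans $G$ over $z$} if $(G,z)$ determines no proper subflat of $G$ containing $F$. The pair $(F,G)$ is \emph{nondegenerate} if $F$ spans $G$ over the empty tuple, and $F$ determines no flat $F'$ with $F\subsetneq F'\subset G$.
\end{definition}

\begin{prop}\label{prop:flats}
If $(F,G)$ is nondegenerate, then
$$H(F|G)+H(G|F)\leq(\dim G-\dim F)\,I(F;G).$$
\end{prop}

We first justify the word ``spans''.

\begin{lem}\label{lem:span}
Suppose that $F$ spans $G$ over $z$, and let $G'$ be a proper subflat of $G$.
\begin{enumerate}[(i)]
\item If $F$ and $G'$ are independent over $(G,z)$, then $F\not\subset G'$.
\item $H(G|G'z)\leq(\dim G-\dim G')\,I(F;G|z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $q=(G,z)$. If the claim fails, choose a flat $E$ of least dimension such that $F\subset E\subset G'$ and $E$ is independent of $F$ over $q$. Let $E_1$ be a copy of $E$ over $(F,q)$, independent of $E$. Then
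$$H(EE_1|Fq)=2H(E|q)\geq H(EE_1|q).$$
So the pair $(E,E_1)$, and hence $E\cap E_1$, is independent of $F$ over $q$. By minimality $E_1=E$. Therefore $H(E|q)=H(E_1|EFq)=0$, which contradicts spanning.

(ii) Let $F_1$ be a copy of $F$ over $q$, independent of $G'$. By (i), $G'$ and $F_1$ span a flat larger than $G'$. Also
$$H(G|G'z)-H(G|G'F_1z)=H(F_1|G'z)-H(F_1|GG'z)\leq I(F;G|z).$$
Repeat with the larger flat until it equals $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flats}]
Put $j=\dim F$ and $k=\dim G-j$.

\medskip\noindent\textbf{The case of a point:} Let $F=\{y\}$, let $X\ni y$ be a definable set of size $n^{O(1)}$, and follow the path of $y$ in the tree of $X$. Put $N_\nu=\operatorname{st}(\log_n|X|)-w(\nu)$. We prove the following by induction on $k$. If $y$ spans a $k$-flat $G$ over $\nu$, and $y$ determines no line through $y$ in $G$, then
\begin{equation}\label{eq:ind}
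H(G|y)+(k+1)H(y|G\nu)\leq kN_\nu .
\end{equation}
Taking $\nu$ to be the root, and the infimum over $X$, gives the proposition.

For $k=0$ both sides vanish. Let $k\geq1$. A leaf determines $y$, so there is an $\eps$-threshold $(\mu,\mu^+)$ for the property that $y$ spans $G$ over the node. Let $G'$ be the smallest flat through $y$ determined by $(G,\mu^+)$. It is a subflat of $G$ of dimension $k'<k$, and $y$ spans it over $\mu^+$. Put $\pi=H(y|G\mu)$. By \eqref{eq:T2}, $H(y|G'\mu^+)\geq H(y|G\mu^+)\geq\pi-d\eps$. So the induction hypothesis gives
$$H(G'|y)+(k'+1)\pi\leq k'N_\mu+O(\eps).$$
By Lemma \ref{lem:span}(ii) and \eqref{eq:T1}, $H(G|G'\mu)\leq(k-k')(N_\mu-\pi)$. Adding the two inequalities gives \eqref{eq:ind} at the node $\mu$, up to $O(\eps)$.

It remains to go back to $\nu$. Let $V$ be a variety of positive dimension on the path. If $\dim(G\cap V)=\dim V$, then $V$ lies in the complexification of $G$ and has a real point other than $y$. Choosing one definably gives a line through $y$ in $G$ that is determined by $y$, which is excluded. Hence
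$$\dim(G\cap V)\leq\min(k,\dim V-1)\leq\tfrac k{k+1}\dim V .$$
By \eqref{eq:T2}, $H(y|G\nu)\leq\pi+\frac k{k+1}w(\nu,\mu)$, while $N_\nu=N_\mu+w(\nu,\mu)$. Letting $\eps\to0$ proves \eqref{eq:ind}.

\medskip\noindent\textbf{The general case:} Take finite definable families $\mathcal F\ni F$ and $\mathcal G\ni G$ of flats of dimensions $j$ and $j+k$. Choose definably a generic $(d-j)$-flat $E$. We require that $E$ meet the members of these families transversally and in distinct sets. We also require the following. Whenever $F_0,\dots,F_k\in\mathcal F$ lie in some $G_0\in\mathcal G$, and for each $i$ any $i+1$ of them span at least $j+i$ dimensions, the points $F_i\cap E$ are affinely independent.

These are finitely many Zariski open conditions, and we check that each one of the last kind is nonempty. Choose generic points $p_i\in F_i$. By Rado's theorem on independent transversals, applied modulo $F_i$, each $F_i$ spans $G_0$ together with the other $k$ points. So the $p_i$ span a $k$-flat that is transversal within $G_0$ to every $F_i$. Adding directions complementary to $G_0$ gives a suitable $E$.

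The point $y=F\cap E$ and the flat $F$ determine each other, and so do $G\cap E$ and $G$. It is thus enough to show that $(y,G\cap E)$ is nondegenerate. A line through $y$ in $G\cap E$ determined by $y$ would span with $F$ a larger subflat of $G$ determined by $F$, so there is none. Suppose next that $G$ determines a proper subflat $G'$ of $G\cap E$ containing $y$. Take $k+1$ mutually independent copies $F_i$ of $F$ over $(G,G')$. By Lemma \ref{lem:span}(i), any $i+1$ of them span at least $j+i$ dimensions. Then $G'$ contains the $k+1$ affinely independent points $F_i\cap E$, a contradiction.
\end{proof}

\section{Bisectors of nearby vertices}\label{sec:bis}
In this section we construct the twin $c'$ described in Section \ref{sec:idea}. The lower bounds in the following proposition correspond to the counts made there, with $D=n^\sigma$.

\begin{prop}\label{prop:bis}
After relabeling the vertices, there are real numbers $\tau,\sigma$ with
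$$(1-2/d)^2<\tau\leq\tau_0,\qquad \sigma\geq\tau/(d-2),$$
and a point $c'\in P\cap S_{ab}$ other than $c$, such that the bisector hyperplane $\Lambda$ of $c$ and $c'$ satisfies:
\begin{enumerate}[(i)]
\item $(a,b,c)$ does not determine $\Lambda$;
\item $H(ab|cc')\geq\tau+d\sigma$;
\item $H(a|cc')$ and $H(b|cc')$ are at least $\tau+3\sigma$;
\item $H(ab)\geq2+\tau-(d-2)\sigma$ and $H(ab\Lambda)\geq2+\tau-(d-3)\sigma$.
\end{enumerate}
\end{prop}

We use the tree of $P$. First we show that its varieties meet the spheres properly, with one harmless exception.

\begin{lem}\label{lem:proper}
Let $V$ be a variety on the path of $c$. Put $k=\dim V$ and $e=\dim(V\cap S_{ab})$, and suppose that $e\geq1$. Then $k\geq e+2$, or $(d,k,e)=(5,2,1)$. The same holds for the other two vertices.
\end{lem}

\begin{proof}
Suppose that $k\leq e+1$. Let $\Sigma_a,\Sigma_b$ be the complexified hyperspheres through $c$ with centers $a,b$. Let $W$ be an irreducible component of $V\cap\Sigma_a\cap\Sigma_b$ whose real points have dimension $e$. If $V\subset\Sigma_a\cap\Sigma_b$, then $W=V$ is determined by $c$. If $V\not\subset\Sigma_a$, then $W$ is a component of $V\cap\Sigma_a$, and so is determined by $(a,c)$. The same holds with $b$ in place of $a$.

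Assume first that $e\geq d-3$. Suppose that $V$ lies in $\Sigma_a$ but not in $\Sigma_b$, so that $k\geq d-2$. Three hyperspheres with non-collinear real centers meet in dimension at most $d-3$. Hence the real centers of the hyperspheres containing $V$ lie on a line. This line contains $a$ and is determined by $c$, contrary to \eqref{eq:rich} and \eqref{eq:perp}. The symmetric case is excluded in the same way. So $W$ is determined both by $(a,c)$ and by $(b,c)$, and we may assume that the angle at $a$ is not right.

Choose $d-1$ affinely independent real points of $W$. The points equidistant from them form a plane $\Pi$, which contains $a$ and $b$. Let $c_0$ be one of the chosen points and let $o$ be its foot on $\Pi$. The triangle $abc_0$ is congruent to $abc$, so $o\neq a$. Given $(a,c,W)$, the point $b$ lies on two known circles in $\Pi$ with the distinct centers $a$ and $o$. Thus $H(b|ac)=0$, contrary to \eqref{eq:rich}.

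This leaves $d=5$, $e=1$ and $k\leq2$. If $k=1$, then $W=V$. The points equidistant from three real points of $V$ form a $3$-flat that contains $a,b$ and is determined by $c$, contrary to Corollary \ref{cor:lenz}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bis}]
Fix $\eps>0$ so small that $\tau=\tau_0-d\eps$ exceeds $(1-2/d)^2$. Write $S=S_{ab}$. On the path of $c$, let $(\nu,\nu^+)$ be an $\eps$-threshold for the property $H(c|ab\nu)>0$. By \eqref{eq:T2},
\begin{equation}\label{eq:small}
0<H(c|ab\nu)\leq d\eps .
\end{equation}
At every node from the root to $\nu$ we have $e\geq1$, since otherwise $(a,b,\nu)$ would determine $c$. Lemma \ref{lem:proper} and $e\leq d-2$ show that at each of these nodes
\begin{equation}\label{eq:rates}
k\geq\frac{d\,e}{d-2},\qquad k-\min(e,d-3)\geq\frac{3e}{d-2},\qquad e-1\leq\frac{(d-3)e}{d-2}.
\end{equation}
Put $\sigma=w_S(\nu)/(d-2)$. By \eqref{eq:T2} and \eqref{eq:small}, $H(c|ab)\leq(d-2)\sigma+d\eps$. This gives $\sigma\geq\tau/(d-2)$ and the first part of (iv).

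Let $\rho_c$ be the sum of $\text{length}\cdot\min(e,d-3)$ over the edges from the root to $\nu$. In the same way, every proper subsphere $\Gamma\subset S$ through $c$ satisfies
\begin{equation}\label{eq:sub}
H(c|ab\Gamma)\leq\rho_c+d\eps .
\end{equation}
Define $\rho_a$ and $\rho_b$ likewise, and \emph{label the vertices so that $\rho_c$ is the largest of the three}.

\medskip\noindent\textbf{Choosing the twin:} Let $\nu^\circ$ be the first node from the root to $\nu$ at which $e=1$, and let $Z$ be the union of the circles in $S\cap V_{\nu^\circ}$ that miss $c$. If there is no such node, put $\nu^\circ=\nu$ and $Z=\emptyset$. Let $K$ be the connected component of $c$ in $(S\cap\Omega_\nu)\setminus Z$. By Lemma \ref{lem:tree}(i), the tuple $(a,b,\nu)$ leaves $n^{o(1)}$ choices for $Z$ and $K$.

Let $c'$ be a copy of $c$ over $(a,b,\nu,K)$, independent of $c$. Then $H(c'|abc)=H(c|ab\nu)>0$. So $c'\neq c$, and (i) holds because $c$ and $\Lambda$ determine $c'$. Note that $a,b\in\Lambda$.

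\medskip\noindent\textbf{Points on the bisector:} By \eqref{eq:T1}, $H(cc')\leq1+H(c'|\nu)\leq2-w(\nu)$. Hence $H(ab|cc')\geq\tau_0+w(\nu)$, and (ii) follows from the first inequality in \eqref{eq:rates}.

By (i), $\Lambda$ is not the hyperplane spanned by $S_{ac}$. So $S_{ac}\cap\Lambda$ is a proper subsphere through $b$, and the analogue of \eqref{eq:sub} for $b$ gives $H(b|acc')\leq\rho_b+d\eps\leq\rho_c+d\eps$. Therefore
$$H(a|cc')\geq\tau+w(\nu)-\rho_c\geq\tau+3\sigma,$$
by the second inequality in \eqref{eq:rates}. The same holds for $b$, which proves (iii).

\medskip\noindent\textbf{Bisectors through a base:} Suppose that $\dim(S\cap\Lambda\cap V)=\dim(S\cap V)=e$ for a variety $V$ between the root and $\nu$. Decompose $S\cap V$ into connected analytic manifolds, whose number is bounded in terms of $\deg V$. Let $U$ be the affine span of those $e$-dimensional pieces that lie in $\Lambda$. Then $(a,b,c)$ determines $U$, and $U\perp a-b$. If $\dim U\geq d-2$, then $U$, $a$ and $b$ span $\Lambda$, contrary to (i). So $e+1\leq\dim U\leq d-3$. This forces $e=1$, and $S\cap\Lambda\cap V$ consists of the single circle $S\cap U$ and finitely many points.

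In particular, $\dim(S\cap\Lambda\cap V)\leq e-1$ at all nodes above $\nu^\circ$. The connected set $K$ contains $c$ and $c'$, so it contains a point $p\in\Lambda$. Thus $S\cap\Lambda$ meets $\Omega_{\nu^\circ}$, and \eqref{eq:T2} and \eqref{eq:rates} give $H(\nu^\circ|ab\Lambda)\leq(d-3)\sigma$.

Suppose that $\nu^\circ\neq\nu$. A circle in $S\cap\Lambda\cap V_{\nu^\circ}$ misses $c$, so it lies in $Z$ and misses $p$. Hence $p$ is one of the $n^{o(1)}$ isolated points of $S\cap\Lambda\cap V_{\nu^\circ}$. Since $p\in\Omega_\nu$, the tuple $(a,b,\Lambda,\nu^\circ)$ determines $\nu$.

In either case, \eqref{eq:small} gives $H(c|ab\Lambda)\leq(d-3)\sigma+d\eps$. This proves the second part of (iv).
\end{proof}

\section{Similar triangles in $\R^4$ and $\R^5$}\label{sec:main}
In this section we prove Theorem \ref{thm:main}. The pair $(a,\Lambda)$ may be degenerate, so we enlarge $a$ and shrink $\Lambda$ until Proposition \ref{prop:flats} applies. We then go through the possible dimensions. The model case of Section \ref{sec:idea} is $j=0$ and $G=\Lambda$ below.

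\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c',\Lambda,\tau,\sigma$ from Proposition \ref{prop:bis}. For $x\in\{a,b\}$, let $F_x$ be the largest flat determined by $x$ with $x\in F_x\subset\Lambda$. Let $G\subset\Lambda$ be the smallest flat determined by $\Lambda$ that contains $F_a$ and $F_b$. Put $l_x=1-H(x|G)$. By symmetry we may assume that $l_a\leq l_b$. Write
$$l=l_a,\qquad F=F_a,\qquad j=\dim F,\qquad \phi=H(F|G).$$
When $j=0$ we have $\phi=1-l$. By Proposition \ref{prop:bis}(i), $j\leq d-2$, and if $j=d-2$ then $b\in F$.

Since $(c,c')$ determines $G$, parts (ii) and (iii) of the same proposition give
\begin{equation}\label{eq:l}
l\leq1-\tau-3\sigma,\qquad H(a|bcc'),\ H(b|acc')\ \geq\ u:=l+\tau+d\sigma-1 .
\end{equation}

Let $G_a\subset G$ be the smallest flat determined by $G$ that contains $F$, and put $f=\dim G_a$. The pair $(F,G_a)$ is nondegenerate, and $I(F;G_a)\leq I(F;G)\leq l$. So Proposition \ref{prop:flats} gives
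\begin{equation}\label{eq:E}
\phi\leq(f-j)l,\qquad H(F)\leq\phi+l,\qquad H(G_a)+\phi\leq(f-j+1)l .
\end{equation}

Suppose that $f\geq\dim G-1$. If $G_a\neq G$, then $G_a$ and $F_b$ together span $G$, so $H(G|G_a)=I(b;G|G_a)\leq l_b$. Whether or not $G_a=G$, it follows that
$$H(G)+\phi\leq(\dim G-j)l+l_b .$$
On the other hand, $H(G)\geq H(abG)-2+l+l_b$. By Proposition \ref{prop:bis}(iv), we conclude that whenever $f\geq\dim G-1$,
\begin{align}
\phi&\leq(d-2-j)l-\tau+(d-3)\sigma&&\text{if }G=\Lambda,\label{eq:A}\\
\phi&\leq(d-3-j)l-\tau+(d-2)\sigma&&\text{if }\dim G=d-2.\label{eq:B}
\end{align}

We also have a lower bound for $\phi$ when $F$ is a line:
\begin{equation}\label{eq:line}
j=1\quad\Longrightarrow\quad \phi\geq3u\ \text{ for }d=4,\qquad \phi\geq2u\ \text{ for }d=5 .
\end{equation}
To see this, we may assume that $u>0$. The tuple $(F,c,t)$ determines $a$, so $\phi\geq H(a|cc't)$. Now apply Lemma \ref{lem:sphere} with $z=c$, $A=\Lambda$ and $q=(c,c',\Lambda,t)$. Its hypothesis fails only if $d=5$ and $\langle a-c,b-c\rangle=|c-c'|^2/4$. In that case $(c,c')$ determines $t$, so $1\geq H(a|cc't)\geq\tau+3\sigma$. Since $\tau>1/4$, this implies $\sigma\leq\tau$. Therefore $\phi\geq4\sigma\geq2u$, by \eqref{eq:l}.

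\medskip\noindent\textbf{Four dimensions:} Here $\tau>1/4$, $\sigma>1/8$ and $l<3/8$.

Suppose that $j=2$. Then $b\in F$, and \eqref{eq:rich} and \eqref{eq:perp} give $F\perp a-c$. So $a$ is the foot of $c$ on $F$, and $\phi\geq H(a|cc')>5/8$. But $\phi\leq l$ by \eqref{eq:E}. Hence $j\leq1$.

Choose $z\in\{b,c\}$ at which the angle is not right. Lemma \ref{lem:sphere} with $A=\R^4$, together with \eqref{eq:rich}, gives $H(a|zt)\geq2\tau$. Since $(F,z,t)$ determines $a$,
\begin{equation}\label{eq:apriori}
2\tau\leq H(F)\leq\phi+l .
\end{equation}
By \eqref{eq:E}, we now have $1\leq(f+1)l$ if $j=0$, and $1/2<fl$ if $j=1$. In both cases $f\geq2$, and $f=2$ implies $l>1/4$.

Suppose that $G$ is a plane. Then $f=2$, so $l>1/4$ and $u>0$. By \eqref{eq:l} and \eqref{eq:perp}, $b$ is the foot of $c$ on $G$, contrary to $H(b|cc')>0$. So $G=\Lambda$, and \eqref{eq:A} applies.

If $j=0$, then \eqref{eq:A} reads $3l\geq1+\tau-\sigma$. With \eqref{eq:l} this gives $4\tau+8\sigma\leq2$, which is false.

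If $j=1$, then \eqref{eq:A} reads $\phi\leq l-\tau+\sigma$. Combining it with \eqref{eq:apriori} and with \eqref{eq:line} gives
$$3\tau-\sigma\leq2l\leq3-4\tau-11\sigma .$$
So $7\tau+10\sigma\leq3$, which is also false.

\medskip\noindent\textbf{Five dimensions, $j\leq2$:} Here $\tau>0.36$, $\sigma>0.12$, $l<0.28$ and $u>l-0.04$.

The tuple $(F,b,c)$ determines $a$. Otherwise, by \eqref{eq:perp}, $F$ would be a plane perpendicular to $b-c$. The $3$-flat through $b$ and $c$ perpendicular to $F$ would then contradict Corollary \ref{cor:lenz}. It follows that $H(F)\geq\tau$ and $\phi\geq u$. If $j\geq1$, then \eqref{eq:E} gives $\tau\leq4l$, so $l>0.09$ and $u>0$.

For $j=0,1,2$ we thus have $\phi=1-l$, $\phi\geq2u$ and $\phi\geq u$ respectively. In each case $\phi>(2-j)l$, so $f\geq3$ by \eqref{eq:E}. Hence either \eqref{eq:A} or \eqref{eq:B} applies. Substituting the lower bounds for $\phi$, and using \eqref{eq:l} when $j=0$, gives the following inequalities.
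$$\begin{array}{c|c|c}
 & G=\Lambda & \dim G=3\\ \hline
j=0 & 5\tau+10\sigma\leq3 & 4\tau+6\sigma\leq2\\
j=1 & 3\tau+8\sigma\leq2 & l+3\tau+7\sigma\leq2\\
j=2 & 2\tau+3\sigma\leq1 & l+2\tau+2\sigma\leq1
\end{array}$$
All six are false.

\medskip\noindent\textbf{Five dimensions, $j=3$:} Now $b\in F$. Put $r=H(F|b)$ and $i=I(b;F)$. By \eqref{eq:E}, $r+i=H(F)\leq2l<0.56$. Also $H(a|bcF)\geq\tau-r$.

If $H(a|bcF)=0$, then $r>0.36$ and $i<0.2$. Otherwise, Lemma \ref{lem:sphere} with $x=b$, $z=c$ and $A=F$ gives
$$1-i\geq H(b|F)\geq2\tau+(\tau-r).$$
In both cases
\begin{equation}\label{eq:ri}
r>i+0.08,\qquad i<0.24 .
\end{equation}

Let $E$ be the largest flat determined by $b$ with $b\in E\subset F$, and let $E'\subset F$ be the smallest flat determined by $F$ that contains $E$. The pair $(E,E')$ is nondegenerate, so Proposition \ref{prop:flats} gives
\begin{align*}
H(E|F)+r&\leq(3-\dim E)\,i&&\text{if }E'=F,\\
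H(E|F)&\leq(2-\dim E)\,i&&\text{if }E'\neq F.
\end{align*}
If $E$ is a point, then $H(E|F)=H(b)-i>0.72-i$ by Proposition \ref{prop:bis}(iii). If $E$ is a line, then $H(E|F)\geq H(E|ac)=H(b|ac)>0.36$. In either case both alternatives contradict \eqref{eq:ri}. If $\dim E\geq2$, the first alternative contradicts \eqref{eq:ri} as well.

The only remaining possibility is that $E=E'$ is a plane, determined both by $b$ and by $a$. Then $E\perp a-c$, by \eqref{eq:rich} and \eqref{eq:perp}. The $3$-flat through $a$ and $c$ perpendicular to $E$ is determined both by $(a,b)$ and by $(c,b)$, contrary to Corollary \ref{cor:lenz}.

Every case leads to a contradiction, so the counterexample assumed in Section \ref{sec:H} does not exist.
\end{proof}

\section{Similar triangles in the grid}\label{sec:grid}
In this section we return to ordinary finite sets and prove Theorem \ref{thm:grid}. We sort the triangles by size, and confine those of a given size to isotropic residue classes modulo the primes dividing that size. Isotropic residue classes play a similar role in OpenAI's proof of the weak pinned distance theorem in the plane \cite{OA}.

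Agarwal and Sharir \cite{AS} showed that $n$ points in $\R^4$ span $O(n^{2+\eps})$ triangles congruent to a given one. Given sets $A,B,C$ of at most $n$ points, cut the largest into pieces no larger than the second largest. It follows that the number of such triangles in $A\times B\times C$ is
\begin{equation}\label{eq:AS}
O\big(n^\eps(|A||B|+|B||C|+|C||A|)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
\textbf{Upper bound:} Losing a constant factor, we may split the points into disjoint sets $P_1,P_2,P_3$ and count only triangles in $P_1\times P_2\times P_3$. For such a triangle, let $s\leq4N^2$ be the greatest common divisor of its squared side lengths. Similar triangles with the same $s$ are congruent. Let $T_s$ be their number, and let $\omega$ be the number of odd primes dividing $s$.

Let $p$ be one of these primes. Modulo $p$, the sides of the triangle span a totally isotropic subspace of $\mathbb F_p^4$. The sum of four squares is a split form over $\mathbb F_p$, so each isotropic line lies in exactly two totally isotropic planes. Consider five families of boxes in $(\mathbb F_p^4)^3$:
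\begin{enumerate}[(i)]
\item the boxes $\{x\}\times\{x\}\times\{x\}$;
\item the boxes $\{x\}\times\{x\}\times\{y\neq x:|y-x|^2=0\}$, and the two families obtained by permuting the factors;
\item the boxes $U_1\times U_2\times U_3$, where $U$ is a translate of a totally isotropic plane, and $U_i$ is its part of color $i$ in one random $3$-coloring of $\mathbb F_p^4$.
\end{enumerate}
Pick one of the five families at random. A triangle counted by $T_s$ reduces into one of its boxes with probability at least $1/135$. A pair $(x,y)$ occurs in two prescribed factors of at most two boxes of the family, and only if $|x-y|^2=0$ in $\mathbb F_p$.

Make these choices independently for the $\omega$ primes. Selecting one box for each prime defines a set $A\times B\times C\subset P_1\times P_2\times P_3$. For some outcome, these sets cover at least $135^{-\omega}T_s$ of the triangles. Summing \eqref{eq:AS} over them gives
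$$T_s=O(270^{\omega}n^\eps E_s),$$
where $E_s$ counts the pairs $x\neq y$ of our points for which every odd prime factor of $s$ divides $|x-y|^2$.

We have $C^{\omega}=O_{C,\eps}(N^\eps)$ for every constant $C$. A pair with $|x-y|^2=m$ is counted in $E_s$ for at most
$$(4N^2)^\eps\prod_{p\mid 2m}(1-p^{-\eps})^{-1}=O_\eps(N^{3\eps})$$
values of $s$. Since $n\leq N^4$, we get $\sum_sT_s=O_\eps(N^{8\eps}n^2)$, as required.

\medskip\noindent\textbf{Lower bound:} Identify $\mathbb Z^4$ with the quaternions that have integer coordinates. Let $\alpha=z+\mathbf jw$, where $z,w\in\mathbb Z[\mathbf i]$ are coprime, and let $\beta\in\mathbb Z^4$ be nonzero. The vectors $x=\alpha\beta$ and $y=\alpha\mathbf i\beta$ are orthogonal and have equal length. The quaternion $yx^{-1}=\alpha\mathbf i\alpha^{-1}$ determines $\alpha$ up to a complex factor on the right, and by coprimality this factor is a unit. So the map $(\alpha,\beta)\mapsto(x,y)$ is at most four-to-one.

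A positive proportion of pairs of Gaussian integers are coprime. Hence the number of pairs $(\alpha,\beta)$ with $|\alpha||\beta|\leq N/4$ is
$$\Omega\Big(\sum_{|\alpha|\leq N/4}(N/|\alpha|)^4\Big)=\Omega(N^4\log N).$$
Each resulting triangle $(0,x,y)$ has $\Omega(N^4)$ translates in the grid. This gives $\Omega(n^2\log n)$ isosceles right triangles.
\end{proof}

\end{document}
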